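\documentclass[11pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{tikz}

\newcommand{\block}{\textsc{block}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\opt}{\mathit{opt}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\title{\bf No truthful mechanism beats the factor $n$\\ on $n$ parallel paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leucci, Mamageishvili and Penna proved that, with $n$ agents, the \emph{$n$ approximation} of the VCG mechanism is optimal among deterministic truthful mechanisms for the \emph{min-max path} and the \emph{min-max directed spanning tree} problems. We give one short, self-contained proof of both lower bounds. It uses a fixed graph of $n$ parallel paths, each with edge costs $n,n-1,\ldots,1$. All agents but one lower the cost of two edges, after which the mechanism's solution costs at least $n$ and the optimum is at most $1+\epsilon$.
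\end{abstract}

\section{Introduction}
A buyer who procures a network from selfish agents has to rely on the costs that they report. A \emph{truthful} mechanism chooses a solution, and pays the agents, so that nobody gains by lying. If the objective is the \emph{sum} of the agents' costs, the VCG mechanism is truthful and optimal. If it is the \emph{maximum} of these costs, the same mechanism is $n$-approximate, where $n$ is the number of agents.\footnote{Suppose $x$ minimizes the sum and $x^*$ minimizes the maximum of the agents' costs $t_1,\ldots,t_n$. Then $\max_i t_i(x)\le\sum_i t_i(x)\le\sum_i t_i(x^*)\le n\max_i t_i(x^*)$.} Nisan and Ronen \cite{NR} conjectured that this factor cannot be improved for scheduling unrelated machines. While the conjecture was open, Leucci, Mamageishvili and Penna \cite{LMP} proved its analogue for two problems in which the agents own the edges of a graph:

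\paragraph{\emph{Min-max path}.}
Buy a path between two given nodes of an undirected graph. Each agent bears the total cost of her edges on the path, and the largest of these totals should be as small as possible.

\paragraph{\emph{Min-max directed MST}.}
With the same objective, buy a spanning tree of a directed graph, oriented away from a given root.

\bigskip
Their proofs imitate scheduling. The mechanism makes a long sequence of choices, some agent receives many of them, and the optimum spreads this load over everybody. The ratio approaches $n$ as the graph grows. This suggests a question:
\begin{quote}
\emph{Is a single choice among $n$ paths enough to lose the factor $n$?}
\end{quote}

\subsection{Our contribution}
We show that it is. This gives a simpler proof of both theorems of \cite{LMP}, on graphs that depend only on $n$. Mechanisms are deterministic, as in \cite{LMP}, and nothing but truthfulness is assumed of them. There is nothing to prove for one agent, so let $n\ge2$.

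\begin{theorem}\label{th:path}
Every truthful mechanism for min-max path has approximation ratio at least $n$, already on one fixed graph with $n^2$ edges.
\end{theorem}

\begin{theorem}\label{th:mst}
Every truthful mechanism for min-max directed MST has approximation ratio at least $n$, already on one fixed graph with $2n^2$ edges.
\end{theorem}

The idea is to order $n$ parallel paths \emph{cyclically}, with costs such that passing from any path to the next saves one agent $n-1$ and costs every other agent $1$ more. Whichever path the mechanism selects, these other agents lower their costs on it to $0$, and lower their costs on the \emph{next} path by slightly less. Truthfulness keeps the mechanism on its path, where one agent still has cost $n$. On the next path, nobody has cost above $1+\epsilon$.

For comparison, the proofs in \cite{LMP} concatenate $\ell$ blocks of $n$ parallel paths and find an overloaded agent by averaging. They then show that her load persists in all blocks at once, and bound the optimum by redistributing it. Accounting for the rounding and for the accumulated perturbations gives the ratio $n-4n^3/\ell$. Our proof has no concatenation, averaging or redistribution, and the bound on the optimum is read off a single path. The same computation serves both problems.

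\subsection{Related work}
The closest work is that of Leucci et al.~\cite{LMP}, and our graphs are essentially single blocks of theirs. From them we take the device of giving every agent one edge on every path. The cyclic order of the owners, the backward edges, and the treatment of the agents from the end of a path to its beginning all come from their proof for directed trees. What is new here is the choice of costs, together with the step that lowers the cost of a competing edge along with that of the selected one. In \cite{LMP} the unselected edges are made \emph{more} expensive.

Changing the agents' costs one agent at a time while the outcome stays fixed is also how Mu'alem and Schapira \cite{MS} obtain the bound $n$ for \emph{strongly monotone} scheduling mechanisms. Our only lemma is a special case of the standard \emph{weak monotonicity} condition (see \cite{NR,BCL}), and we include its proof. Our use of it is in the spirit of Roberts' \emph{positive association of differences} \cite{Roberts}. The agents' rankings of our paths form the cyclic profile familiar from Condorcet's voting paradox.

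Christodoulou, Koutsoupias and Kov\'acs \cite{CKK} have since proved the Nisan--Ronen conjecture. Scheduling is the special case of either problem in which the graph is a chain of bundles of parallel edges \cite{LMP}, so their theorem also yields the bound $n$ for both. Its proof is much longer, and we do not use it. For \emph{randomized} scheduling mechanisms that are truthful in expectation, Wang, Xu and Zhang \cite{WXZ} and Anastasiadis et al.~\cite{ACKKS} recently gave a lower bound of $(n+1)/2$.

\section{The problems and truthful mechanisms}
We keep the notation of \cite{LMP}.
\begin{itemize}
\item The edges of a graph are divided into sets $E_1,\ldots,E_n$, and agent $i$ owns $E_i$. Her private \emph{type} $t_i$ gives a cost $t_i(e)\ge0$ to each $e\in E_i$. We write $t=(t_1,\ldots,t_n)$.
\item A feasible solution $x$ is a set of edges. Its cost for agent $i$ is $t_i(x)=\sum_{e\in x\cap E_i}t_i(e)$.
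\item The objective is $\cost(x,t)=\max_i t_i(x)$, and $\opt(t)$ is its minimum over the feasible solutions.
\end{itemize}

\begin{definition}[the two problems]
In \emph{min-max path}, the feasible solutions are the simple paths between two given nodes $s$ and $z$ of an undirected graph. In \emph{min-max directed MST}, they are the spanning arborescences of a directed graph with a given root $s$: each node other than $s$ has exactly one entering edge, $s$ has none, and there is no cycle.
\end{definition}

A mechanism $(A,P)$ maps the reported types $t$ to a feasible solution $A(t)$, whose edges we call \emph{selected}, and to a payment $P_i(t)$ for each agent $i$. It is \emph{$\rho$-approximate} if $\cost(A(t),t)\le\rho\cdot\opt(t)$ for all $t$.

\begin{definition}[truthful mechanism]
We call $(A,P)$ \emph{truthful} if, whenever $t$ and $t'$ differ only in the type of one agent $i$,
\begin{equation}\label{eq:truth}
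P_i(t)-t_i(A(t))\ \ge\ P_i(t')-t_i(A(t'))\ .
\end{equation}
\end{definition}

\subsection{An implication of truthfulness}

\begin{lemma}\label{le:discount}
Suppose a truthful mechanism selects an edge $a$ of agent $i$. Let agent $i$ lower the cost of $a$ by $\alpha$ and the cost of another of her edges by $\beta$, where $\alpha>\beta\ge0$, and let all other costs stay the same. Then $a$ is still selected.
\end{lemma}

\begin{proof}
Let $t$ and $t'$ be the types before and after the change, and put $x=A(t)$ and $x'=A(t')$. Adding \eqref{eq:truth} to the same inequality with $t$ and $t'$ exchanged gives
\[
t_i(x')-t'_i(x')\ \ge\ t_i(x)-t'_i(x)\ .
\]
The right side is at least $\alpha$, because $a\in x$. If $a\notin x'$, the left side would be at most $\beta<\alpha$.
\end{proof}

\section{Min-max path (Proof of Theorem~\ref{th:path})}\label{sec:path}
The graph \block{} consists of $n$ internally disjoint paths $R_1,\ldots,R_n$ from $s$ to $z$, called \emph{routes}, with $n$ edges each (see Figure~\ref{fig:block}). Read from $s$ to $z$, the edges of $R_k$ have
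\begin{equation}\label{eq:block}
\text{owners }\ k,\,k+1,\,\ldots,\,k+n-1 \pmod n
\qquad\text{and initial costs }\ n,\,n-1,\,\ldots,\,1\ .
\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[v/.style={circle,draw,inner sep=2pt},lab/.style={midway,above,sloped,font=\small}]
\node[v] (s) at (0,0) {$s$};
\node[v] (z) at (10.5,0) {$z$};
\foreach \oa/\ob/\oc/\yy in {1/2/3/1.5, 2/3/1/0, 3/1/2/-1.5}{
  \node[v] (u\oa) at (3.5,\yy) {};
  \node[v] (w\oa) at (7,\yy) {};
  \draw (s) -- node[lab] {$3$ (agent $\oa$)} (u\oa);
  \draw (u\oa) -- node[lab] {$2$ (agent $\ob$)} node[midway,below,font=\small] {$R_{\oa}$} (w\oa);
  \draw (w\oa) -- node[lab] {$1$ (agent $\oc$)} (z);
}
\end{tikzpicture}
\[
\begin{array}{c|ccc}
 &t_1&t_2&t_3\\ \hline
R_1&3&2&1\\ R_2&1&3&2\\ R_3&2&1&3
\end{array}
\ \longrightarrow\
\begin{array}{c|ccc}
 &t_1&t_2&t_3^*\\ \hline
R_1&3&2&0\\ R_2&1&3&1+\epsilon\\ R_3&2&1&3
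\end{array}
\ \longrightarrow\
\begin{array}{c|ccc}
 &t_1&t_2^*&t_3^*\\ \hline
R_1&3&0&0\\ R_2&1&1+\epsilon&1+\epsilon\\ R_3&2&1&3
\end{array}
\]
\caption{The graph \block{} and the sequence of types for $n=3$. A truthful mechanism that selects $R_1$ in the first table also selects it in the last, where $R_1$ costs $3$ and $R_2$ costs $1+\epsilon$.}
\label{fig:block}
\end{figure}

The proof uses only three facts about feasible solutions. For min-max path they are immediate, since the feasible solutions are exactly the routes.
\begin{enumerate}
\item[(F1)] Every feasible solution contains the last edge of some route.
\item[(F2)] A feasible solution that contains an edge of a route also contains the preceding edge of that route, if there is one.
\item[(F3)] Every route is contained in a feasible solution whose other edges, if any, cost $0$.
\end{enumerate}

\paragraph{Proof of Theorem~\ref{th:path}.}
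Fix a truthful mechanism $(A,P)$ and $\epsilon\in(0,1)$, and let $t$ be the initial types. By (F1), $A(t)$ contains the last edge of some route. Renumbering agents and routes by the same cyclic shift preserves \eqref{eq:block}, so we may call this route $R_1$. Let $a_i$ and $b_i$ be the edges of agent $i$ on $R_1$ and on $R_2$. Then $R_1=(a_1,\ldots,a_n)$ and $R_2=(b_2,\ldots,b_n,b_1)$, so
\[
t_1(a_1)=n,\quad t_1(b_1)=1,\qquad\text{and}\qquad t_i(b_i)=t_i(a_i)+1\quad\text{for } i\ge2\ .
\]
For $i=n,n-1,\ldots,2$, in this order, perform the following step:
\begin{itemize}
\item Agent $i$ lowers the cost of $a_i$ to $0$ and the cost of $b_i$ to $1+\epsilon$.
\end{itemize}
The two costs drop by $\alpha=t_i(a_i)\ge1$ and by $\beta=\alpha-\epsilon>0$. Hence, if $a_i$ is selected before the step, then it is selected after the step by Lemma~\ref{le:discount}, and so is $a_{i-1}$ by (F2). Since $a_n$ is selected at the start, $a_1$ is selected for the final types $t^*$.

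Agent $1$ has not changed her type, so $a_1$ still costs $n$. On $R_2$ each agent owns exactly one edge, which now costs at most $1+\epsilon$. With (F3) we get
\[
\cost(A(t^*),t^*)\ge n\qquad\text{and}\qquad \opt(t^*)\le1+\epsilon\ .
\]
If the mechanism is $\rho$-approximate, then $\rho\ge n/(1+\epsilon)$ for every $\epsilon\in(0,1)$, and therefore $\rho\ge n$. \hfill\qed

\section{Min-max directed MST (Proof of Theorem~\ref{th:mst})}
Direct every route of \block{} from $s$ to $z$, and take $s$ as the root. For each route edge $(u,v)$, add a \emph{backward} edge $(v,u)$ with the same owner. Backward edges have cost $0$ throughout.

\paragraph{Proof of Theorem~\ref{th:mst}.}
We check the three facts for spanning arborescences.
\begin{enumerate}
\item[(F1)] Some edge of the arborescence enters $z$, and only the last edges of the routes do so.
\item[(F2)] Suppose the arborescence contains a route edge $(u,v)$ with $u\ne s$. The only edges of the graph that enter $u$ are the preceding route edge and the backward edge $(v,u)$. The latter would close a cycle, so the arborescence contains the former.
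\item[(F3)] Follow the given route from $s$ to $z$. From $z$, follow the backward edges along each of the other routes, stopping just before $s$. This is a spanning arborescence, and its edges outside the given route cost $0$.
\end{enumerate}
The proof in Section~\ref{sec:path} now applies word for word. \hfill\qed

\section{Conclusion and open questions}
In both problems, truthfulness loses the whole factor $n$ on a single block. The block uses the costs $1,\ldots,n$, whereas the long chain of \cite{LMP} uses only costs close to $0$ or to $1$. The additional observation made there about domains with two ranges of values therefore still rests on their construction. We end with two questions.

\paragraph{Question~1:}
\emph{What is the best ratio of a randomized truthful mechanism for min-max path?}

\paragraph{Question~2:}
\emph{Is there an equally short proof for undirected spanning trees?}

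\bigskip
For the first question, the scheduling bounds \cite{WXZ,ACKKS} and the VCG mechanism place the answer between $(n+1)/2$ and $n$. For the second, the bound $n$ itself follows from \cite{CKK}, because the spanning trees of a chain of bundles of parallel edges are schedules. Our argument does not apply, since undirected spanning trees violate (F2).

\end{document}
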